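\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\tS}{\widetilde{\mathbb{S}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\wpn}{\wp^{\lceil p^n/Q\rceil}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Kummer congruences and $v$-adic Eisenstein series]{Kummer congruences, Goss polynomials, \\ and $v$-adic Eisenstein series}
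\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kummer congruences for Bernoulli--Carlitz numbers at every finite place $v$ of $\FF_q(\theta)$. They hold once the Carlitz factorial is replaced by a local factor that is read off from Goss polynomials. It follows that the Carlitz zeta values at positive even integers interpolate to a $v$-adic zeta function of Kubota--Leopoldt type, which gives the constant term of a $v$-adic family of Eisenstein series. We also interpolate the theta operators, and we extend the congruences to ordinary Drinfeld modules of any rank over any global function field.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

In \cite{Serre73}, Serre assembled the classical Eisenstein series into a $p$-adic family whose constant term is the zeta function of Kubota and Leopoldt \cite{KL64}. The continuity of this constant term is expressed by Kummer's congruences: if $k \equiv k' \pmod{(p-1)p^n}$ are even, positive, and not divisible by $p-1$, then
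\begin{equation} \label{E:classical}
  (1-p^{k-1}) \frac{B_k}{k} \equiv (1-p^{k'-1}) \frac{B_{k'}}{k'} \pmod{p^{n+1}}.
\end{equation}
Here $B_k/k = -2\,(k-1)!\,\zeta(k)/(2\pi i)^k$ is a zeta value, divided by a period and multiplied by a factorial.

Our goal is to establish the counterpart of this theory for $A = \FF_q[\theta]$, where $q$ is a power of $p$. Let $v$ be the place of $K = \FF_q(\theta)$ given by a monic prime $\wp$ of degree $d$, and write $Q = q^d = p^f$. Call an integer \emph{even} if it is divisible by $q-1$. For even $k > 0$, Carlitz showed that
\[
  Z_k := \frac{\zeta_C(k)}{\tpi^k} = \frac{1}{\tpi^k} \sum_{a\ \textup{monic}} \frac{1}{a^k}
\]
lies in $K$, where $\tpi$ is the Carlitz period. Its product with the Carlitz factorial $\Pi_k$ is the Bernoulli--Carlitz number $BC_k$. The Eisenstein series of Goss has the expansion \cite[(6.3)]{Gekeler88}
\begin{equation} \label{E:Eis}
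  E_k = -Z_k - \sum_{a\ \textup{monic}} G_k(u_a),
\end{equation}
in which $u$ is the parameter at the infinite cusp, $u_a(z) = u(az)$, and $G_k$ is the $k$-th Goss polynomial (see \S\ref{S:logs}).

An analogue of the von Staudt theorem for $BC_k$ dates from 1937 \cite{Carlitz37} (see also \cite{Goss78}), and Taelman \cite{Taelman12} proved an analogue of the Herbrand--Ribet theorem. However, the numbers $BC_k$ do not satisfy congruences like \eqref{E:classical} (see \cite{PZabs}). The $v$-adic zeta function of Goss \cite[Ch.~8]{Goss} interpolates values at negative integers, and there is no known functional equation to connect it with $Z_k$. Perkins \cite{Perkins14} found divisibilities of $BC_k$ by primes of degree one and two. Angl\`es and Taelman \cite[\S 8]{AT15} proved congruences modulo $\wp$ between Bernoulli--Carlitz numbers of index less than $Q$ and $L$-values at $1$. On the modular side, Goss \cite{Goss14} and Vincent \cite{Vincent14} defined $v$-adic forms in the sense of Serre. Goss constructed families of cusp forms, but in these the index of the Goss polynomial is fixed. Papanikolas and Zeng \cite{PZ17} showed that the theta operator $\Theta^{k-1}$ is governed by $G_k$ and preserves $v$-adic forms. They then proved that certain subsequences of Bernoulli--Carlitz numbers and Eisenstein series have $v$-adic limits \cite{PZabs}, \cite{Zeng17}, and this is the work closest to ours.

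We find that Kummer congruences do hold at every $v$, provided that the Carlitz factorial is discarded. Its place is taken by the element $\gamma_k \in \FF_Q^\times \wp^{\ZZ}$ for which $\gamma_k G_k$ is $v$-integral with monic reduction. Each residue class modulo $(Q-1)p^n$ is a union of at most $f$ explicit classes (Definition~\ref{D:sim}), and we write $k \sim_n k'$ when $k$ and $k'$ lie in the same one. If $Q = p$, this is simply congruence modulo $(p-1)p^n$. For any $Q$, it holds whenever $k \leqslant p^n$ and $k' \equiv k \pmod{(Q-1)Qp^n}$. We prove (Theorem~\ref{T:Kummer}) that if $k \sim_n k'$ and $(Q-1) \nmid k$, then
\begin{equation} \label{E:introKummer}
  \gamma_k \frac{\zeta_C(k)}{\tpi^k} \equiv \gamma_{k'} \frac{\zeta_C(k')}{\tpi^{k'}} \pmod{\wpn},
\end{equation}
and both sides are $v$-integral. If $\wp$ is a regular prime, both sides are units. When $(Q-1) \mid k$ the congruence holds after inserting the usual factor $1-a^k$, and $\gamma_k Z_k$ has a pole of exact order $p^{\ord_p(k)}$.

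Thus $k \mapsto \gamma_k Z_k$ is continuous for the topology of Goss's weight space $\bbS = \ZZ/(Q-1)\ZZ \times \ZZ_p$. It extends to a zeta function $\cZ_v$, with poles only at weight $0$, on a compact space $\tS$ lying over $\bbS$. The fibers of $\tS \to \bbS$ have at most $f$ points, and almost all have just one (Proposition~\ref{P:weights}); in general one cannot descend to $\bbS$ (Example~\ref{Ex:branch}). Like the Kubota--Leopoldt function, $\cZ_v$ also interpolates the $L$-values of powers of the Teichm\"uller character (Theorem~\ref{T:twist}).

The source of \eqref{E:introKummer} is a congruence between Goss polynomials. Let $V$ be the substitution $u \mapsto u_\wp$. There are integers $l(k) \geqslant 0$ such that (Theorem~\ref{T:main})
\begin{equation} \label{E:introGoss}
  V^{l(k')}(\gamma_k G_k) \equiv V^{l(k)}(\gamma_{k'} G_{k'}) \pmod{\wpn}, \quad k \sim_n k'.
\end{equation}
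From this we obtain the analogue of Serre's Eisenstein family (Theorem~\ref{T:Eis}),
\[
  \cE_s = \lim_{k \to s} \gamma_k E_k\bigl(z/\wp^{l(k)}\bigr) = -\cZ_v(s) + \cdots,
\]
which consists of $v$-adic eigenforms of level $\wp^\infty$. We likewise interpolate the theta operators (Theorem~\ref{T:theta}). Because the proof is local, it applies to all ordinary Drinfeld modules, and in particular to partial zeta values over any global function field (Theorem~\ref{T:general}).

To prove \eqref{E:introGoss} we pass to the Lubin--Tate logarithm $\sum \wp^{-j} y^{Q^j}$. In this coordinate $G_k$ becomes a sum over certain placements of the $p$-adic digits of $-k$. The key estimate (Proposition~\ref{P:gap}) says that a placement that departs from the greedy one at the digit $p^a$ loses at least $p^a/Q$ in valuation, so the high digits of $k$ have little effect. Greedy digit decompositions have been used at the infinite place by Sheats \cite{Sheats98} and by Gekeler \cite{Gekeler21}, though we do not need their results. Recovering a constant term by summing over torsion points is a classical device (see Katz \cite{Katz75}).

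\section{Logarithms and Goss polynomials} \label{S:logs}

We keep the notation of \S\ref{S:intro} and refer to \cite[Ch.~3]{Goss} for the Carlitz module. Let $A_+$ be the set of monic polynomials, and let $A_v = \FF_Q[[\wp]]$ and $K_v$ be the completions at $v$. Let $C_\infty$ and $C_v$ be completed algebraic closures of $\FF_q((1/\theta))$ and $K_v$. We embed the algebraic closure $\overline{K} \subseteq C_\infty$ into $C_v$ once and for all. The symbol $|\cdot|$ is the absolute value of $C_v$, ``integral'' means $v$-integral, and congruences between series are coefficientwise.

The Carlitz module is given by $C_\theta(y) = \theta y + y^q$, and $C[a]$ is its $a$-torsion. Its exponential and logarithm are
\[
  e_C(z) = \sum_{i \geqslant 0} \frac{z^{q^i}}{D_i}, \qquad \log_C(y) = \sum_{i \geqslant 0} \frac{y^{q^i}}{L_i},
\]
where $D_0 = L_0 = 1$, $D_i = [i]D_{i-1}^q$, $L_i = -[i]L_{i-1}$, and $[i] = \theta^{q^i} - \theta$. We have $\ord_v([i]) = 1$ if $d \mid i$, and $\ord_v([i]) = 0$ otherwise. Throughout we put $u = 1/y$ and $u_a = 1/C_a(y) \in A[[u]]$. Since $C_\wp(y) \equiv y^Q \pmod{\wp}$, the operator $V$ reduces to $u \mapsto u^Q$.

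For $k \geqslant 1$, the Goss polynomial $G_k \in K[u]$ is the monic polynomial of degree $k$, without constant term, such that
\[
  G_k\bigl(1/e_C(z)\bigr) = \sum_{\mu \in A\tpi} (z - \mu)^{-k}
\]
(see \cite[\S 3]{Gekeler88}). Putting $z = \log_C(y)$ shows that $G_k(u)$ is the polar part of $\log_C(y)^{-k}$ at $y = 0$. We set $Z_k = 0$ when $k$ is not even, so that $Z_k = -\sum_{0 \neq \mu \in A\tpi} \mu^{-k}$ for all $k \geqslant 1$ and $z/e_C(z) = 1 + \sum Z_k z^k$. For nonzero $a \in A$, summing over $a^{-1}A\tpi$ gives
\begin{align}
  \sum_{\lambda \in C[a]} G_k\bigl(1/(y-\lambda)\bigr) &= a^k G_k(u_a), \label{E:dist} \\
  \sum_{0 \neq \lambda \in C[a]} G_k(1/\lambda) &= (1-a^k) Z_k. \label{E:torsion}
\end{align}

It will be easier to compute with the series
\[
  \cL(y) := \sum_{j \geqslant 0} \wp^{-j} y^{Q^j}.
\]
The next lemma is a case of the functional equation lemma for formal groups \cite[\S 2]{Hazewinkel}, and we include the short proof.

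\begin{lem} \label{L:h}
There is an $\FF_q$-linear series $h \in y + y^2 A_v[[y]]$ such that $\log_C = \cL \circ h$.
\end{lem}

\begin{proof}
Let $M$ be the group of $\FF_q$-linear $g \in K_v[[y]]$ for which $g(y) - \wp^{-1} g(y^Q)$ is integral. Write $C_\wp(y) = y^Q + \wp\, b(y)$ with $b \in A[y]$. Then
\[
  \wp \log_C(y) = \log_C(y^Q) + \log_C(\wp\, b(y)).
\]
The last term is divisible by $\wp$ because $\ord_v(L_i) < q^i$, so $\log_C \in M$. For $c \in A_v$ we have $c^{Q^j} \equiv c^{Q^{j-1}} \pmod{\wp^j}$, so $\cL(cy^{q^i}) \in M$. The lowest term $cy^{q^i}$ of a nonzero element of $M$ is integral, and subtracting $\cL(cy^{q^i})$ removes it. Repeating this step produces $h$.
\end{proof}

Fix a rational number $\alpha$ with $1 < (Q-1)\alpha < Q$, and for $i \geqslant 0$ put $\rho_i = |\wp|^{\alpha/Q^i}$. Let $\cB_i$ be the Banach algebra of Laurent series $\sum_{n \in \ZZ} c_n y^n$ over $C_v$ that converge on $|y| = \rho_i$, with norm $\max |c_n| \rho_i^n$. By the choice of $\alpha$, the convex function $j \mapsto \alpha Q^j - j$ on $\ZZ$ has its unique minimum at $0$. Hence in $\cB_i$,
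\begin{equation} \label{E:dominant}
  \wp^i \cL(y) = y^{Q^i}(1+\eta), \qquad \lVert \eta \rVert < 1.
\end{equation}
For $F \in \cB_i$, let $[F]_-$ be the sum of the terms with negative exponent. It is a power series in $u$ that converges for $|u| \leqslant 1$. We define
\[
  H_{k,i} := \bigl[ (\wp^i \cL)^{-k} \bigr]_-, \quad \textup{computed in $\cB_i$.}
\]
In particular $H_{k,0}$ is the polar part of $\cL^{-k}$ at $y=0$.

Substitution of $h$ is a continuous endomorphism of $\cB_i$ that takes power series in $y$ to power series in $y$. We put $h^*F := [F \circ h]_-$, which therefore depends only on $[F]_-$. Each $h^*(u^n)$, $n \geqslant 1$, is an integral monic polynomial in $u$ of degree $n$, independent of $i$. Thus $h^*$ preserves integrality and congruences.

\begin{lem} \label{L:transfer}
For $k \geqslant 1$ and $i \geqslant 0$,
\[
  h^*H_{k,i} = \wp^{-ik} \sum_{\lambda \in C[\wp^i]} G_k\bigl(1/(y-\lambda)\bigr) = V^i(G_k).
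\]
\end{lem}

\begin{proof}
By Lemma~\ref{L:h}, $h^*H_{k,i} = [(\wp^i\log_C)^{-k}]_-$. By \eqref{E:dominant} and Weierstrass preparation, $\log_C$ has exactly $Q^i$ zeros with $|y| \leqslant \rho_i$. They are simple, and none has $|y| = \rho_i$. They form an $A$-module on which every $a$ prime to $\wp$ acts injectively, since $|C_a(y)| = |y|$ for $|y|<1$. This module is therefore killed by $\wp^i$, and so it is $C[\wp^i]$.

At a zero $\lambda$ we have $\log_C(y) = \log_C(y-\lambda)$, so the polar part of $\log_C^{-k}$ there is $G_k(1/(y-\lambda))$. These polar parts involve only negative powers of $y$ in $\cB_i$, and subtracting them leaves a function holomorphic on $|y| \leqslant \rho_i$. This proves the first equality, and the second is \eqref{E:dist}.
\end{proof}

\section{Digits and greedy placements} \label{S:digits}

This section is purely combinatorial. Let $N = \sum N_a p^a$ be the base $p$ expansion of an integer $N \geqslant 0$, and put $N_{<b} = \sum_{a<b} N_a p^a$. We regard $N$ as a set of distinguishable \emph{coins}, of which $N_a$ have \emph{value} $p^a$. A \emph{placement} $\sigma$ assigns to each coin a \emph{level} $j \in \ZZ$, and a coin of value $p^a$ at level $j$ has \emph{size} $p^aQ^j$. The total size and the \emph{gain} of $\sigma$ are
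\[
  S(\sigma) = \sum_{\textup{coins}} p^a Q^j, \qquad T(\sigma) = \sum_{\textup{coins}} j p^a.
\]
We call $\sigma$ \emph{admissible} for a \emph{capacity} $c > 0$ if $S(\sigma) < c$. Two placements \emph{agree at $a$} if they give the same multiset of levels to the coins of value $p^a$.

The \emph{greedy} placement takes the coins in order of decreasing value and gives each the highest level that keeps the total size below $c$. It is unique up to permuting coins of equal value. We denote its gain by $\nu(N,c)$ and its \emph{remainder} $c - S(\sigma)$ by $r(N,c)$. We write $c_b$ for the remainder after the coins of value at least $p^b$ have been placed. Replacing $c$ by $Qc$ raises every greedy level by one, so
\begin{equation} \label{E:scale}
  \nu(N,Qc) = \nu(N,c) + N, \qquad r(N,Qc) = Q\, r(N,c).
\end{equation}
Finally, a number is \emph{short} if it has the form $mp^e$ with $m$, $e \in \ZZ$ and $1 \leqslant m \leqslant Q-1$. The estimate we need is the following.

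\begin{prop} \label{P:gap}
Let $c$ be short, and let $\sigma$ be an admissible placement that is not greedy. If $a$ is the largest index at which $\sigma$ disagrees with the greedy placement, then
\[
  \nu(N,c) - T(\sigma) \geqslant \lceil p^a/Q \rceil.
\]
\end{prop}

We begin with the case of a single digit.

\begin{lem} \label{L:digit}
Let $c$ be short. Place $t$ coins of equal value greedily, where $1 \leqslant t \leqslant p-1$. Let $x$ be the size of the first, and let $c^-$ be the remainder.
\begin{enumerate}
\item[(a)] In any admissible placement of these coins, the levels in decreasing order are bounded termwise by the greedy levels.
\item[(b)] The number $c^-$ is short, it is an integer multiple of $x/Q$, and $c^- \geqslant c/Q > x/Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $c = mp^e$ with $m \leqslant Q-1$, and note that $x < c \leqslant Qx$. Then for some integer $1 \leqslant m' \leqslant Q-1$,
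\begin{equation} \label{E:step}
  c - x = \begin{cases} m'p^e & \textup{if $x \geqslant p^e$,} \\ m'x & \textup{if $x < p^e$.} \end{cases}
\end{equation}
So every greedy step preserves shortness.

Since $p^e > x/Q$, the number $c$ is a multiple of $px/Q$. Hence $c = ix + r$ with $i \geqslant 1$ an integer and $px/Q \leqslant r \leqslant x$. It follows that the first $\min(t,i)$ coins have size $x$ and any others have size $x/Q$. An admissible placement has no coin of size greater than $x$ and at most $i$ coins of size $x$, which proves (a).

It remains to show that $c \leqslant Qc^-$. If $t \leqslant i$, then $c^- \geqslant px/Q$, and
\[
  c \leqslant c^- + (p-1)x \leqslant (1 + Q - Q/p)\, c^- \leqslant Qc^-.
\]
If $t > i$, then $c^- \geqslant (p - t + i)x/Q \geqslant (i+1)x/Q \geqslant c/Q$.
\end{proof}

\begin{lem} \label{L:opt}
If $c$ is short, then $T(\sigma) \leqslant \nu(N,c)$ for every admissible $\sigma$.
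\end{lem}

\begin{proof}
We use induction on $N$. Let $p^a$ be the largest value of a coin. If $\sigma$ is greedy at $a$, we apply the induction hypothesis to $N_{<a}$ and $c_a$. If not, then by Lemma~\ref{L:digit}(a) it loses at least $p^a$ on the coins of value $p^a$. By Lemma~\ref{L:digit}(b) its other coins are admissible for $Qc_a$, so their gain is at most $\nu(N_{<a},c_a) + N_{<a}$. As $N_{<a} < p^a$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:gap}]
We may discard the coins of value greater than $p^a$ and replace $c$ by $c_{a+1}$. For $b \leqslant a$, let $c'_b$ be the remainder left by $\sigma$ after the coins of value at least $p^b$. Let $\Delta_b$ be the greedy gain on these coins minus their gain under $\sigma$. We must bound $\Delta_0$ from below. For an integer $t \geqslant 0$, Lemma~\ref{L:opt} and \eqref{E:scale} show that
\begin{equation} \label{E:star}
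  c'_b \leqslant Q^t c_b \quad \Longrightarrow \quad \Delta_0 \geqslant \Delta_b - tN_{<b} \geqslant \Delta_b - tp^b.
\end{equation}

By Lemma~\ref{L:digit}, $\Delta_a$ is a positive multiple of $p^a$ and $c'_a < c \leqslant Qc_a$. Hence $\Delta_0 \geqslant \Delta_a - N_{<a} \geqslant 1$. This inequality finishes the proof if $a < f$, if $\Delta_a \geqslant 2p^a$, or if $N_{a-f} = 0$. So we assume that $a \geqslant f$, $\Delta_a = p^a$, and $N_{a-f} \neq 0$. By Lemma~\ref{L:digit}(a), at the index $a$ the placement $\sigma$ is then obtained by lowering one greedy coin by one level. If $x$ is the largest greedy size of a coin of value $p^a$, we have
\begin{equation} \label{E:ca}
  c'_a \leqslant c_a + (Q-1)x/Q, \qquad c_a \in (x/Q)\ZZ, \qquad c_a \geqslant 2x/Q.
\end{equation}
Let $\sigma^+$ be the greedy placement of $N_{<a}$ for the capacity $Qc_a$, whose levels exceed the original greedy levels by one. There are two cases.

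Suppose first that $\sigma$ agrees with $\sigma^+$ at $a-1, \dots, a-f$, and put $b = a-f$. Then
\[
  \Delta_b = p^a - (N_{<a} - N_{<b}) \geqslant p^b, \qquad c'_b = c'_a - Q(c_a - c_b).
\]
We claim that $c_a - c_b \geqslant x/Q$. The first greedy coin of value $p^b$ has size in $xQ^{\ZZ}$. If this size is at least $x/Q$, the claim is clear. Otherwise $c_{b+1} \leqslant x/Q$, and the claim follows from $c_a \geqslant 2x/Q$. Now \eqref{E:ca} gives
\[
  c'_b \leqslant c_a + (Q-1)(c_a - c_b) - Q(c_a - c_b) = c_b,
\]
and so $\Delta_0 \geqslant p^b$ by \eqref{E:star} with $t = 0$.

In the remaining case, let $b \geqslant a-f$ be the largest index below $a$ at which $\sigma$ and $\sigma^+$ disagree. We have $c'_{b+1} = c'_a - Q(c_a - c_{b+1}) \leqslant Qc_{b+1}$. So by Lemma~\ref{L:digit}(a), the sum of the levels of $\sigma$ at $b$ falls short of that of $\sigma^+$ by some $g \geqslant 1$, and
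\[
  \Delta_b = p^a - (N_{<a} - N_{<b}) + gp^b \geqslant (g+1)p^b.
\]
Since $c'_b \leqslant Qc_{b+1} \leqslant Q^2c_b$, we obtain $\Delta_0 \geqslant p^b$ from \eqref{E:star} when $g \geqslant 2$. When $g = 1$, just one coin of $\sigma^+$ has been lowered by one level. Letting $x'$ be the largest size of a coin of value $p^b$ in the original greedy placement, we find
\begin{align*}
  c'_b &\leqslant c'_a - Q(c_a - c_b) + (Q-1)x' \\
  &\leqslant Qc_b - (Q-1)(c_a - x' - x/Q).
\end{align*}
Both $c_a$ and $\max(x', x/Q)$ are multiples of $x/Q$, and the first is strictly larger. Therefore $c_a \geqslant x' + x/Q$, so $c'_b \leqslant Qc_b$. Then \eqref{E:star} with $t = 1$ gives $\Delta_0 \geqslant p^b \geqslant p^a/Q$.
\end{proof}

Our last lemma shows that a block of full digits determines the shape of the remainder.

\begin{lem} \label{L:sync}
Suppose that $c$ is short and $N_b = \cdots = N_{b+f-1} = p-1$. Then $c_b \in mp^bQ^{\ZZ}$ for an integer $m$ with $1 \leqslant m \leqslant Q-1$.
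\end{lem}

\begin{proof}
We keep the successive remainders in the form $mp^e$ by means of \eqref{E:step}, and we say that a coin \emph{resets} if the second case occurs. A coin that does not reset has size in $[p^e, Qp^e)$. If no coin of the block reset, their sizes would add up to $(p-1)(1 + p + \cdots + p^{f-1})p^e = (Q-1)p^e$, leaving no positive remainder.

So let the last coin of the block that resets have value $p^a$ and size $x$. Then $c_b = mx$ with $1 \leqslant m \leqslant Q-1$, and we are done if $a = b$. If $a > b$, the coins of values $p^{a-1}, \dots, p^b$ have sizes $Qx/p, \dots, Qx/p^{a-b}$. With $x' = Qx/p^{a-b}$, their total size is $Qx - x'$, so $c_b < x'$. Since $c_b$ is a multiple of $x'/Q \in p^bQ^{\ZZ}$, the lemma follows.
\end{proof}

\section{Congruences for Goss polynomials} \label{S:Goss}

We now apply \S\ref{S:digits} to the series $H_{k,i}$.

\begin{defn} \label{D:sim}
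For $k \geqslant 1$, let $\gamma_k$ be the unique element of $\FF_Q^\times\wp^{\ZZ}$ such that $G_k^* := \gamma_kG_k$ is integral and its reduction modulo $\wp$ is monic. Let $w(k)$ be the degree of this reduction, and put $l(k) = \lfloor \log_Q w(k) \rfloor$. For $n \geqslant 0$, put $k_{(n)} = p^n\lceil k/p^n \rceil$. We write $k \sim_n k'$ if
\[
  k \equiv k' \pmod{p^n} \quad \textup{and} \quad w(k_{(n)})/w(k'_{(n)}) \in Q^{\ZZ}.
\]
\end{defn}

\begin{thm} \label{T:main}
Let $k$, $k' \geqslant 1$.
\begin{enumerate}
\item[(a)] We have $w(k) \equiv k \pmod{Q-1}$ and $w(k) = mp^e$ with $1 \leqslant m \leqslant Q-1$ and $e \geqslant 0$. The polynomial $G_m$ is integral, and
\[
  G_k^* \equiv G_m^{p^e} \pmod{\wp}.
\]
\item[(b)] If $k \sim_n k'$, then $w(k)/w(k') = Q^{l(k)-l(k')}$, and
\[
  V^{l(k')}(G_k^*) \equiv V^{l(k)}(G_{k'}^*) \pmod{\wpn}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $0 \leqslant N < p^J$, and let $c$ be a short multiple of $p^J$. Expanding $\cL^N$ as a product of one factor $\cL^{p^a}$ for each coin, we have
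\begin{equation} \label{E:P}
  P(N,c) := \bigl[ y^{-c}\cL^N \bigr]_- = \sum_\sigma \wp^{-T(\sigma)} u^{c - S(\sigma)},
\end{equation}
where $\sigma$ runs over the admissible placements with no negative level.

The greedy placements occur in this sum. Indeed, by induction the remainder just before a coin of value $p^a$ is placed is congruent to $-tp^a$ modulo $p^{a+1}$, where $t \leqslant p-2$ counts the earlier coins of that value at level $0$. It is thus a positive multiple of $p^a$ other than $p^a$, and the coin receives a level $\geqslant 0$. In particular $p^n \mid c_n$ for $n \leqslant J$, and $r(N,c) \equiv c - N \pmod{Q-1}$.

The number $\varepsilon(N,c)$ of greedy placements divides $\prod_a N_a!$, so it is prime to $p$. Put
\[
  P^*(N,c) := \varepsilon(N,c)^{-1}\wp^{\nu(N,c)}P(N,c).
\]
By Proposition~\ref{P:gap} this polynomial is integral, and
\begin{align}
  P^*(N,c) &\equiv u^{r(N,c)} \pmod{\wp}, \label{E:Pmod} \\
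  P^*(N,c) &\equiv P^*(N_{<n}, c_n) \pmod{\wpn}, \quad n \leqslant J. \label{E:Plow}
\end{align}
For \eqref{E:Plow}, the placements that are greedy at all $a \geqslant n$ contribute exactly the right-hand side, and every other term is divisible by $\wpn$.

Now take $p^J \geqslant k$ and $N = p^J - k$. Since $\cL^{-p^J} - y^{-p^J}$ has no pole, $H_{k,0} = P(N,p^J)$. We apply $h^*$ to \eqref{E:Pmod} and use Lemma~\ref{L:transfer}. This yields $G_k^* \equiv h^*(u^{w(k)}) \pmod{\wp}$ and
\begin{equation} \label{E:gamma}
  \gamma_k = \varepsilon(N,p^J)^{-1}\wp^{\nu(N,p^J)} \in A, \qquad w(k) = r(N,p^J).
\end{equation}
So $w(k)$ is a short integer $mp^e$ congruent to $k$ modulo $Q-1$. As $m \leqslant Q-1$, we have $H_{m,0} = u^m$. Hence $G_m = h^*(u^m)$ and $G_m^{p^e} = h^*(u^{mp^e})$, which proves (a).

For (b), we see from \eqref{E:dominant} that in $\cB_i$,
\[
  y^{-Q^ip^J}(\wp^i\cL)^{N} = (\wp^i\cL)^{-k}\bigl(1 + \eta^{p^J}\bigr) \longrightarrow (\wp^i\cL)^{-k} \quad \textup{as $J \to \infty$.}
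\]
By \eqref{E:scale} and \eqref{E:gamma}, $\gamma_kH_{k,i}$ is therefore the limit of $P^*(N,Q^ip^J)$. For $J \geqslant n$ we have $N_{<n} = k_{(n)} - k$, and the coins of value at least $p^n$ are those of $p^J - k_{(n)}$. Thus the capacity $Q^ip^J$ has $c_n = Q^iw(k_{(n)})$, independently of $J$. We conclude from \eqref{E:Plow} that
\begin{equation} \label{E:Hlow}
  \gamma_kH_{k,i} \equiv P^*\bigl(k_{(n)} - k,\ Q^iw(k_{(n)})\bigr) \pmod{\wpn},
\end{equation}
and also that $w(k) = r(k_{(n)} - k, w(k_{(n)}))$.

If $k \sim_n k'$, then $k_{(n)} - k = k'_{(n)} - k'$. By \eqref{E:scale}, $w(k)/w(k')$ equals $w(k_{(n)})/w(k'_{(n)})$, and this power of $Q$ must be $Q^{l(k)-l(k')}$. So the right-hand side of \eqref{E:Hlow} is the same for the pairs $(k,l(k'))$ and $(k',l(k))$, and
\begin{equation} \label{E:Hcong}
  \gamma_kH_{k,l(k')} \equiv \gamma_{k'}H_{k',l(k)} \pmod{\wpn}.
\end{equation}
We finish by applying $h^*$ and Lemma~\ref{L:transfer}.
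\end{proof}

Theorem~\ref{T:main} shows that $k \sim_n k'$ implies $k \equiv k' \pmod{(Q-1)p^n}$. Applied to $k_{(n)}$ and $k'_{(n)}$, it also shows that $\sim_{n+1}$ refines $\sim_n$. We may therefore define the extended weight space, together with its projection,
\[
  \tS := \varprojlim_n\, (\ZZ_{>0}/{\sim_n}) \longrightarrow \bbS = \varprojlim_n \ZZ/(Q-1)p^n\ZZ.
\]
The positive integers form a dense subset of $\tS$.

\begin{prop} \label{P:weights} \
\begin{enumerate}
\item[(a)] Each residue class modulo $(Q-1)p^n$ contains at most $f$ classes for $\sim_n$. Thus $\tS$ is compact, and $\tS \to \bbS$ is surjective with fibers of cardinality at most $f$.
\item[(b)] Suppose that the base $p$ digits of $k-1$ in positions $n, \dots, n+f-1$ vanish, as happens if $k \leqslant p^n$. If $k' \equiv k \pmod{(Q-1)Qp^n}$, then $k \sim_n k'$.
\item[(c)] The fiber over $(s_1,s_2) \in \ZZ/(Q-1)\ZZ \times \ZZ_p$ is a single point if the expansion of $s_2-1$ has infinitely many blocks of $f$ zeros. This holds for almost all $s_2$, and for all positive integers $s_2$.
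\end{enumerate}
\end{prop}

\begin{proof}
Up to a power of $Q$, we have $w(k_{(n)}) = mp^e$ with $0 \leqslant e < f$ and $1 \leqslant m \leqslant Q-1$. Since $mp^e \equiv k_{(n)} \pmod{Q-1}$, the integer $m$ is determined by $e$ and the class of $k$ modulo $(Q-1)p^n$. This proves (a). In (b), for large $J$ the digits of $p^J-k$ and $p^J-k'$ in the given positions all equal $p-1$. By Lemma~\ref{L:sync} we can take $e \equiv n \pmod{f}$ for both $k$ and $k'$. In (c), part (b) shows that two points of the fiber have the same $\sim_n$-class for infinitely many $n$.
\end{proof}

When a fiber is a single point, we identify that point with its image in $\bbS$. By compactness, a sequence of positive integers converging to it in $\bbS$ also converges to it in $\tS$.

\section{Kummer congruences and the $v$-adic zeta function} \label{S:zeta}

We put $Z_k^* := \gamma_kZ_k \in K$. This is our analogue of $B_k/k$.

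\begin{thm} \label{T:Kummer}
Let $k \sim_n k'$, and write $w(k) = mp^e$ as in Theorem~\ref{T:main}.
\begin{enumerate}
\item[(a)] For every $a \in A$ prime to $\wp$, $(1-a^k)Z_k^*$ is integral, and
\[
  (1-a^k)Z_k^* \equiv (1-a^{k'})Z_{k'}^* \pmod{\wpn}.
\]
\item[(b)] If $(Q-1) \nmid k$, then $Z_k^*$ is integral, $Z_k^* \equiv Z_m^{p^e} \pmod{\wp}$, and
\[
  Z_k^* \equiv Z_{k'}^* \pmod{\wpn}.
\]
\item[(c)] If $(Q-1) \mid k$, then $\ord_v(Z_k^*) = -p^{\ord_p(k)}$.
\end{enumerate}
\end{thm}

\begin{proof}
The nonzero elements $\lambda$ of $C[a]$ are units in $C_v$. The series $V^i(G_k^*)$ converges at $u = 1/\lambda$, with value $G_k^*(1/C_{\wp^i}(\lambda))$. Since $C_\wp$ permutes these $\lambda$, the sum of the values is $(1-a^k)Z_k^*$ for every $i$, by \eqref{E:torsion}. So (a) follows from Theorem~\ref{T:main}(b). In the same way Theorem~\ref{T:main}(a) gives
\begin{equation} \label{E:Zmod}
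  (1-a^k)Z_k^* \equiv \bigl((1-a^m)Z_m\bigr)^{p^e} \pmod{\wp}.
\end{equation}

For (b), take $a$ to be a primitive root modulo $\wp$. Then $1-a^k$ is a unit. It is congruent to $(1-a^m)^{p^e}$ modulo $\wp$ and to $1-a^{k'}$ modulo $\wp^{p^n}$, so we can cancel it.

In (c) we have $m = Q-1$, and we take $a = 1+\wp$. The expansion of $z/e_C(z)$ shows that $Z_{Q-1} + 1/D_d$ is integral, so $\ord_v(Z_{Q-1}) = -1$. The right-hand side of \eqref{E:Zmod} is then a unit, while $\ord_v(1-a^k) = p^{\ord_p(k)}$.
\end{proof}

\begin{rem}
The prime $\wp$ is \emph{regular} if it divides no $Z_m$ with $m$ even and $0 < m < Q-1$. In that case $Z_k^*$ is a unit for every even $k$ not divisible by $Q-1$, so Theorem~\ref{T:Kummer} and \eqref{E:gamma} give the valuation at $\wp$ of every Bernoulli--Carlitz number. For any $\wp$, part (b) reduces the divisibility of $Z_k^*$ by $\wp$ to the range of Taelman's Herbrand--Ribet theorem \cite[Thm.~1]{Taelman12}.
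\end{rem}

For $s \in \tS$ and $a$ prime to $\wp$, we put $a^s = \lim_{k \to s} a^k$, which depends only on the image of $s$ in $\bbS$. If that image is nonzero, then $a^s \neq 1$ when $a$ is either a primitive root or $1+\wp$. Theorem~\ref{T:Kummer}(a) thus has the following consequence.

\begin{cor} \label{C:zeta}
There is a unique continuous $K_v$-valued function $\cZ_v$, defined on the points of $\tS$ not lying over $0$, such that
\[
  \cZ_v(k) = \gamma_kZ_k, \quad k \geqslant 1.
\]
For each $a$ prime to $\wp$, $(1-a^s)\cZ_v(s)$ extends to a continuous function $\tS \to A_v$.
\end{cor}

\begin{exam}
Let $q = 2$ and $\wp = \theta^2+\theta+1$, so that $Q = 4$. For $k = 25 = 32 - 7$, the coins $4$, $2$, $1$ all have greedy level $1$, so $\gamma_{25} = \wp^7$. Since $w(32)/w(8) = 4$, we have $1 \sim_3 25$. A direct computation gives
\[
  Z_1 = \frac{1}{L_1}, \qquad Z_{25} = \frac{1}{L_2^6L_3} + \frac{1}{L_1^4L_3^3} + \frac{1}{L_1^4L_2^2L_4},
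\]
and indeed $\wp^7Z_{25} \equiv 1+\wp \equiv Z_1 \pmod{\wp^2}$.
\end{exam}

\begin{exam} \label{Ex:branch}
In general $\cZ_v$ does not descend to $\bbS$. Let $q = 2$ and $d = 3$. The sequences $5 \cdot 8^j$ and $12 \cdot 8^j$ both tend to $(5,0) \in \bbS$, and $\gamma_k = 1$ along each. We have $Z_3 = 1/([1][2])$, $Z_5 = 1/([1]^3[2])$, and $Z_{2k} = Z_k^2$. Since $[2] \equiv [1]^4 \pmod{\wp}$, for all $j$ we find
\[
  Z_{5\cdot 8^j}/Z_{12 \cdot 8^j} \equiv [1][2]^3 \equiv [1]^{-1} \not\equiv 1 \pmod{\wp}.
\]
\end{exam}

We next evaluate $\cZ_v$ at the other weights whose $\ZZ_p$-component is a positive integer. Let $\omega : A \to \FF_Q \subseteq \overline{K}$ be reduction modulo $\wp$, and let
\[
  L(k,\omega^{-m}) = \sum_{a \in A_+,\ \wp \nmid a} \omega(a)^{-m}a^{-k} \in C_\infty.
\]
Put $\lambda_b = e_C(\tpi b/\wp)$. Since $C_\wp(y)/y$ is Eisenstein with constant term $\wp$, there is a $(Q-1)$-st root $\pi_v$ of $-\wp$ such that $\lambda_b/\pi_v$ reduces to $\omega(b)$ for all $b$.

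\begin{thm} \label{T:twist}
Let $k \geqslant 1$ and $1 \leqslant m \leqslant Q-2$, with $k+m$ even, and let $s = (k+m,k) \in \bbS$. Then
\[
  \cZ_v(s) = \gamma_s\,\wp^k\, \frac{L(k,\omega^{-m})}{\tpi^k}.
\]
Here $\gamma_s \in \FF_Q^\times\pi_v^{\ZZ}$ is the factor for which $\gamma_sG_s$ is an integral series in $u$ whose reduction is a monic polynomial, where
\[
  G_s := \sum_{b \in (A/\wp)^\times} \omega(b)^{-m}\, G_k\bigl(1/(y+\lambda_b)\bigr).
\]
\end{thm}

\begin{proof}
Let $M = mQ^j$ with $Q^j \geqslant k$, so that $k+M \to s$ as $j \to \infty$. Write $\log_C^{-m} = F + O(y)$ with $F \in K[u]$. Since $m \leqslant Q-2$, we have $\log_C^{-m} = h^{-m} + O(y)$, so $F$ is integral and monic of degree $m$. We regard $F$ as a function of $y$.

The function $F^{Q^j}\log_C^{-k}$ has polar part $G_{k+M}(u)$ at $y = 0$. Near $\lambda_b$ we have $F^{Q^j} = F(\lambda_b)^{Q^j} + O((y-\lambda_b)^{Q^j})$. As in Lemma~\ref{L:transfer}, we obtain in $\cB_1$,
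\[
  \bigl[F^{Q^j}\log_C^{-k}\bigr]_- = G_{k+M}(u) + \sum_{b \in (A/\wp)^\times} F(\lambda_b)^{Q^j} G_k\bigl(1/(y-\lambda_b)\bigr).
\]
The left-hand side has norm $O(\rho_1^{-M})$, and $|\pi_v| < \rho_1$. Moreover $(\pi_v^mF(\lambda_b))^{Q^j}$ tends to $\omega(b)^{-m}$. Hence $\pi_v^MG_{k+M} \to (-1)^{m+1}G_s$, uniformly in the coefficients. Since $G_s \neq 0$, the element $(-1)^{m+1}\gamma_{k+M}\pi_v^{-M}$ of $\FF_Q^\times\pi_v^{\ZZ}$ is eventually constant. This constant is $\gamma_s$, and $G_{k+M}^* \to \gamma_sG_s$.

Choose $a$ prime to $\wp$ with $a^s = \omega(a)^ma^k \neq 1$. By the definition of $G_k$, the sum of the values of $G_s$ at all $y \in C[a]$ is
\[
  \sum_{t \in A,\ \wp \nmid t} \omega(a)^m\omega(t)^{-m} \Bigl(\frac{\tpi t}{a\wp}\Bigr)^{-k} = -a^s\wp^k\,\frac{L(k,\omega^{-m})}{\tpi^k}.
\]
The value at $y = 0$ is the same expression with $a = 1$. Summing $G_{k+M}^* \to \gamma_sG_s$ over the nonzero $y \in C[a]$ and using \eqref{E:torsion}, we get the desired formula multiplied by $1-a^s$.
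\end{proof}

\begin{rem}
The Coates--Wiles homomorphisms (see \cite[\S 6]{BBL}) satisfy the same congruences. Let $g \in A_v[[y]]$ satisfy $\sum_{\lambda \in C[\wp]} g(y+\lambda) = \wp\, g(C_\wp(y))$, as does the logarithmic derivative of the Coleman series of a norm coherent system of units. Let $\delta_k(g)$ be the coefficient of $z^{k-1}$ in $g(e_C(z))$. By Lemma~\ref{L:transfer}, the coefficient of $y^{-1}$ in $V^i(G_k)\,g \in \cB_i$ is the residue at $0$ of $\wp^{i-ik}\log_C(y)^{-k}g(C_{\wp^i}(y))\,dy$, which is $\delta_k(g)$ for every $i$. Hence $\gamma_k\delta_k(g) \equiv \gamma_{k'}\delta_{k'}(g) \pmod{\wpn}$ whenever $k \sim_n k'$.
\end{rem}

\section{$v$-adic families of modular forms} \label{S:families}

We give $K \otimes_A A_v[[u]]$ the supremum norm on coefficients. Recall that a $v$-adic modular form of weight $s \in \bbS$ is a limit of $u$-expansions of $K$-rational Drinfeld modular forms for $\mathrm{GL}_2(A)$ whose weights tend to $s$ \cite{Goss14}, \cite[\S 5]{PZ17}.

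The operator $V$ is an isometry of $K \otimes_A A_v[[u]]$. Let $\cR$ be the completion of the direct limit of copies of this ring along $V$. Then $V$ is invertible on $\cR$, and $V^{-l}F$ is the expansion of $F(z/\wp^l)$. The constant term extends to a continuous functional on $\cR$. By a \emph{$v$-adic modular form of level $\wp^\infty$ and weight $s$} we mean a limit in $\cR$ of elements $V^{-l_i}F_i$, where the $F_i$ are $v$-adic modular forms whose weights tend to $s$.

For a monic prime $\ell \neq \wp$, the Hecke operator in weight $s$ is $T_\ell = \ell^sV_\ell + U_\ell$, where $V_\ell F(z) = F(\ell z)$ and $U_\ell F(z) = \sum_{b \bmod \ell} F((z+b)/\ell)$. These two operators preserve $A_v[[u]]$ \cite[\S 5]{PZ17} and commute with $V$, so they extend to $\cR$. We call $s \in \tS$ \emph{even} if it is a limit of even integers, and when $s$ is used as a weight we mean its image in $\bbS$.

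\begin{thm} \label{T:Eis}
The map $k \mapsto V^{-l(k)}(\gamma_kE_k)$ extends uniquely to a continuous map $s \mapsto \cE_s \in \cR$ on the even points of $\tS$ not lying over $0$. Each $\cE_s$ is a nonconstant $v$-adic modular form of level $\wp^\infty$ and weight $s$. Its constant term is $-\cZ_v(s)$, and
\[
  T_\ell\,\cE_s = \ell^s\,\cE_s, \quad \ell \neq \wp.
\]
\end{thm}

\begin{proof}
By \eqref{E:Eis}, $\gamma_kE_k = -Z_k^* - F_k$ with $F_k = \sum_{a \in A_+} G_k^*(u_a)$. The substitutions $u \mapsto u_a$ preserve $A_v[[u]]$ and commute with $V$. So Theorem~\ref{T:main}(b) gives
\[
  V^{-l(k)}F_k \equiv V^{-l(k')}F_{k'} \pmod{\wpn}, \quad k \sim_n k'.
\]
With Corollary~\ref{C:zeta}, this proves that $\cE_s$ exists, is continuous in $s$, and has the stated constant term. The lowest term of $F_k$ modulo $\wp$ comes from $a = 1$ alone, so $F_k$ has norm $1$. Hence $\cE_s + \cZ_v(s)$ has norm $1$ as well. Finally $T_\ell E_k = \ell^kE_k$ \cite[\S 7]{Gekeler88}, and we pass to the limit.
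\end{proof}

\begin{rem}
The twist by $V^{-l(k)}$ cannot be omitted. Given $k$ and $n$, the integers $k' = Q^jw(k_{(n)}) - (k_{(n)} - k)$ satisfy $k' \sim_n k$ and $w(k') = Q^jw(k)$, because $w(c) = c$ for every short integer $c$. By Theorem~\ref{T:main}(a), $F_{k'}$ reduces to a series in $u^{Q^j}$. Thus $F_{k'} \not\equiv F_k \pmod{\wp}$ for large $j$.
\end{rem}

We turn to the theta operators $\Theta^r = (-\tpi)^{-r}\partial_z^r$, where $\partial_z^r$ is the $r$-th hyperderivative. Let $U = \wp^{-1}U_\wp$. By \cite[\S 5]{PZ17}, $U$ preserves $A_v[[u]]$, it kills constants, and for an auxiliary variable $x$,
\begin{equation} \label{E:U}
  \sum_{j \geqslant 1} U(u^j)\,x^{j-1} = \frac{u}{1 - uC_\wp(x)}.
\end{equation}

\begin{thm} \label{T:theta}
If $k \sim_n k'$, then as operators on $A_v[[u]]$,
\[
  V^{l(k')} \circ \gamma_k\Theta^{k-1} \circ U^{l(k')} \equiv V^{l(k)} \circ \gamma_{k'}\Theta^{k'-1} \circ U^{l(k)} \pmod{\wpn}.
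\]
In particular, let $F$ be a $v$-adic modular form of weight $t$ with $UF = \xi F$ for some $\xi \in A_v^\times$. Then
\[
  k \longmapsto (\xi V)^{-l(k)}\gamma_k\Theta^{k-1}(F)
\]
extends continuously to $\tS$, and its value at $s$ is a $v$-adic modular form of level $\wp^\infty$ and weight $t + 2s - 2$.
\end{thm}

\begin{proof}
For $G = \sum_{i \geqslant 0} \beta_iu^{i+1} \in A_v[[u]]$, define an operator on $A_v[[u]]$ by
\[
  \Theta_G(u^j) = \sum_{i \geqslant 0} \binom{j+i-1}{i}\beta_iu^{j+i}, \quad j \geqslant 0.
\]
The formula of Papanikolas and Zeng \cite[Cor.~4.10]{PZ17} says that $\gamma_k\Theta^{k-1} = \Theta_{G_k^*}$. We have
\[
  \sum_{j \geqslant 1} \Theta_G(u^j)\,x^{j-1} = G\Bigl(\frac{u}{1-ux}\Bigr) = G\Bigl(\frac{1}{y-x}\Bigr).
\]
By \eqref{E:U}, the corresponding series for $V \circ \Theta_G \circ U$ is $G(1/C_\wp(y-x))$, which is the series for $\Theta_{VG}$. Both operators kill constants, so $V \circ \Theta_G \circ U = \Theta_{VG}$. The congruence now follows from Theorem~\ref{T:main}(b). Applying it to $F$ gives the continuity. The last assertion holds because $\Theta^{k-1}(F)$ is a $v$-adic modular form of weight $t+2k-2$ \cite[Thm.~6.1]{PZ17}.
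\end{proof}

\section{Kummer congruences for ordinary Drinfeld modules} \label{S:general}

In this section $K$ is any global function field over $\FF_q$, and $A$ is its ring of functions regular away from a place $\infty$. Let $v$ be a finite place, with prime ideal $\fp$ and residue field $\FF_Q$, and let $\wp \in A$ be a uniformizer at $v$. We define $\gamma_k$ and $w(k)$ by \eqref{E:gamma}, and then $l(k)$ and $\sim_n$ as before. The congruence \eqref{E:Hcong} involves only $A_v = \FF_Q[[\wp]]$, so it remains valid.

Let $\phi$ be a Drinfeld $A$-module of any rank over $\overline{K}$, with period lattice $\Lambda \subseteq C_\infty$ and exponential $e_\Lambda$. We assume that $\phi$ is \emph{ordinary at $v$}. By this we mean that every $\phi_a$ is integral and the lowest term of the reduction of $\phi_\wp(y)$ has degree $Q$. Then $\phi$ defines a formal $A_v$-module of height one over a complete discrete valuation ring $R \subseteq C_v$ with algebraically closed residue field. Any two such formal modules over $R$ are isomorphic \cite[Props.~1.7, 4.2]{Drinfeld74}. We compare $\phi$ with the Carlitz module for $\FF_Q[\wp]$ and apply Lemma~\ref{L:h} to the latter. This gives a $v$-adic period $\Omega \in R^\times$ and a series $h \in \Omega y + y^2R[[y]]$ with
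\[
  \Omega\log_\phi = \cL \circ h.
\]
Let $\Sigma_i$ be the group of $\fp^i$-torsion points $\lambda$ of $\phi$ with $|\lambda| < 1$, which has order $Q^i$. Put
\[
  \Lambda_i = \wp^i\,e_\Lambda^{-1}(\Sigma_i), \qquad E_k(\Lambda_i) = \sum_{0 \neq \mu \in \Lambda_i} \mu^{-k} \in \overline{K}.
\]

\begin{thm} \label{T:general}
If $k \sim_n k'$ and $a \in A \setminus \fp$, then
\[
  (1-a^k)\,\gamma_k\,\frac{E_k(\Lambda_{l(k')})}{\Omega^k} \equiv (1-a^{k'})\,\gamma_{k'}\,\frac{E_{k'}(\Lambda_{l(k)})}{\Omega^{k'}} \pmod{\wpn},
\]
and both sides are integral.
\end{thm}

\begin{proof}
Let $G_{k,\Lambda}$ be the Goss polynomial of $\Lambda$. As in the proof of Lemma~\ref{L:transfer}, the zeros of $\log_\phi$ with $|y| \leqslant \rho_i$ form the group $\Sigma_i$, and
\[
  h^*H_{k,i} = (\Omega\wp^i)^{-k} \sum_{\lambda \in \Sigma_i} G_{k,\Lambda}\bigl(1/(y-\lambda)\bigr).
\]
The nonzero $a$-torsion points $y$ of $\phi$ have $|y| \geqslant 1$, so we may evaluate at them. With $\Lambda' = e_\Lambda^{-1}(\Sigma_i)$, the natural map $a^{-1}\Lambda/\Lambda \to a^{-1}\Lambda'/\Lambda'$ is bijective. The sum of the values is therefore
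\[
  (\Omega\wp^i)^{-k} \sum_{\mu \in a^{-1}\Lambda' \setminus \Lambda'} \mu^{-k} = (a^k-1)\,\frac{E_k(\Lambda_i)}{\Omega^k}.
\]
Since $h^*$ preserves integrality and congruences, the theorem follows from \eqref{E:Hlow} and \eqref{E:Hcong}.
\end{proof}

\begin{rem}
A rank one module with good reduction is ordinary, and its lattice is $\xi\mathfrak{a}$ for a period $\xi$ and an ideal $\mathfrak{a}$. In this case $\Lambda_i = \xi\wp^i\fp^{-i}\mathfrak{a}$, so Theorem~\ref{T:general} gives Kummer congruences for the partial zeta values of $A$. A Drinfeld module with complex multiplication by a maximal order has rank one over that order. The theorem therefore also applies to its Bernoulli--Hurwitz numbers $E_k(\Lambda)$ at every place of good reduction, including the supersingular ones.
\end{rem}

\end{document}
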